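\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\So{\Sigma_o}
\def\Sh{\Sigma_h}
\def\mby{\mathfrak{m}_{_{BY}}}
\def\hH{\hat H}
\def\ve{\varepsilon}
\def\Ric{\mathrm{Ric}}
\def\Vol{\mathrm{Vol}}
\def\II{\mathrm{II}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[A sharp Bekenstein bound]{A sharp Bekenstein bound for compact $3$-manifolds with nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a compact $3$-manifold with nonnegative scalar curvature, bounded by an outer-minimizing minimal surface $\Sh$ and by a sphere with positive Gauss and mean curvature. We prove $|\Sh|\le 4\ell\,\mby$, where $\mby$ is the Brown-York mass of the sphere and $\ell$ is the least perimeter of an orthogonal projection of its isometric image in $\R^3$. This is Bekenstein's entropy bound, with his constant, and with an enclosing cylinder in place of an enclosing ball. The constant is sharp, and the bound is stronger than the localized Penrose inequality exactly when the hoop condition $\ell<4\pi\mby$ holds. The proof uses a free boundary problem to convert horizon area into mean curvature of the boundary of a $4$-manifold.
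\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\Omega$ be a compact Riemannian $3$-manifold with nonnegative scalar curvature, bounded on the outside by a sphere $\So$ and on the inside by a minimal surface $\Sh$. In general relativity, $\Omega$ models a region of a time-symmetric slice that contains black holes, and $\frac14|\Sh|$ is their entropy. We ask how large the area $|\Sh|$ can be, given only the induced metric $g$ and the mean curvature $H$ of $\So$.

Suppose $g$ has positive Gauss curvature. Then $(\So,g)$ embeds isometrically in $\R^3$ as a convex surface, uniquely up to congruence \cite{Nirenberg}. If $H_0$ is the mean curvature of this embedding, the Brown-York mass \cite{BY} is
\[
\mby=\frac1{8\pi}\int_{\So}(H_0-H)\,d\sigma .
\]
Shi and Tam \cite{ST} proved that $\mby\ge0$ when $H>0$. Their asymptotically flat extension, combined with the Riemannian Penrose inequality \cite{Bray,HI}, gives the localized Penrose inequality
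\be\label{eq-penrose}
|\Sh|\le16\pi\,\mby^2
\ee
for an outer-minimizing $\Sh$ (cf.\ \cite{Miao09,AKY1}). Other extensions lead to other estimates. Miao \cite{Miao09} found the sharp one for round $g$. Miao and Xie \cite{MX} treated constant $H$ under a smallness condition, using collars of Mantoulidis-Schoen type \cite{MS}; see also \cite{MWX}. Lu and Miao \cite{LM} treated boundaries that embed suitably in a Schwarzschild manifold.

These results compare $|\Sh|$ with the square of a mass. Bekenstein \cite{Bek} proposed a bound that is linear in the energy: a system of energy $E$ inside a ball of radius $\rho$ has entropy at most $2\pi\rho E$. For black holes this reads
\be\label{eq-bek}
|\Sh|\le 8\pi\rho\,\mby .
\ee
If the image of $\So$ lies in a ball of radius $\rho$, then \eqref{eq-bek} follows at once from \eqref{eq-penrose} and $|\Sh|\le|\So|\le4\pi\rho^2$. We prove that \eqref{eq-bek} holds as soon as the image lies in a \emph{cylinder} of radius $\rho$, of any length. For elongated bodies this is far stronger than \eqref{eq-penrose}.

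For a convex surface $\Sigma\subset\R^3$, define the \emph{hoop length} $\ell(\Sigma)$ to be the least perimeter of an orthogonal projection of $\Sigma$ to a plane. Thus $\ell(\Sigma)\le2\pi\rho$ if $\Sigma$ lies in a round cylinder of radius $\rho$. The hoop length of the image of $\So$ depends only on $g$, and we denote it by $\ell$.

\begin{thm}\label{thm-main}
Let $\Omega$ be a compact, connected, orientable Riemannian $3$-manifold with nonnegative scalar curvature. Suppose $\p\Omega=\So\sqcup\Sh$, where
\begin{itemize}
\item[(a)] $\So$ is a $2$-sphere with positive Gauss curvature and positive mean curvature;
\item[(b)] $\Sh$ is a minimal surface, possibly empty or disconnected; and
\item[(c)] no surface separating $\Sh$ from $\So$ has smaller area than $\Sh$.
\end{itemize}
Then
\be\label{eq-main}
|\Sh|\le 4\,\ell\,\mby .
\ee
Equality holds if and only if $\Sh=\emptyset$ and $\Omega$ is isometric to a convex body in $\R^3$.
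\end{thm}

Condition (c) holds, in particular, if $\Omega$ contains no other closed minimal surfaces. The constant in \eqref{eq-main} is optimal, even for boundaries of constant mean curvature.

\begin{thm}\label{thm-sharp}
For every $\ve>0$ there is an $\Omega$ as in Theorem \ref{thm-main}, with $H$ constant and with no closed minimal surface other than $\Sh$, such that
\[
(4-\ve)\,\ell\,\mby<|\Sh|<\ve\,\mby^2 .
\]
\end{thm}

\begin{remark}
Inequalities \eqref{eq-penrose} and \eqref{eq-main} combine to
\[
|\Sh|\le4\,\mby\,\min\{4\pi\mby,\ \ell\}.
\]
The second term is the smaller one exactly when $\ell<4\pi\mby$. This is the inequality in Thorne's hoop conjecture \cite{Thorne}, imposed in a single direction.
\end{remark}

\begin{remark}
If $H=H_o$ is constant, as in \cite{MX}, then \eqref{eq-main} becomes
\[
H_o|\So|+\frac{2\pi}{\ell}|\Sh|\le\int_{\So}H_0\,d\sigma ,
\]
with no smallness condition on $H_o$. For example, fix $H_o\in(0,1)$ and let the image of $\So$ approximate a capped unit cylinder whose length tends to infinity. Then $|\Sh|\le(1-H_o+o(1))|\So|$. In this situation \eqref{eq-penrose} is weaker than the trivial bound $|\Sh|\le|\So|$.
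\end{remark}

\begin{remark}
One cannot replace $\mby$ in \eqref{eq-main} by the Bartnik mass. By \cite{CH}, the Bartnik mass is at most $\sqrt{|\So|/16\pi}$, which is much smaller than $|\Sh|/\ell$ in the examples of Theorem \ref{thm-sharp}. Nor can one replace $\ell$ by a multiple of the smallest width of the body, which appears in Bousso's bound for weakly gravitating systems \cite{Bousso}; see Remark \ref{rem-width}. Bekenstein-type inequalities of a different kind, involving charge and angular momentum, are proved in \cite{JK,AKY1}.
\end{remark}

Theorem \ref{thm-main} follows from two results on $4$-manifolds.

\begin{definition}\label{df-warped}
Let $(\Sigma,g)$ be a closed surface and let $\beta>0$. A \emph{warped fill-in} of $\Sigma$ with period $\beta$ is a smooth compact $4$-manifold $M$ with positive scalar curvature and a metric of the form
\[
\gamma+V^2d\tau^2,\qquad\tau\in\R/2\pi\mathbb Z .
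\]
Here $(X,\gamma)$ is a compact orientable $3$-manifold with $\p X=\Sigma\sqcup S$ and $\gamma|_\Sigma=g$. The function $V$ is positive on $X\setminus S$, equals $\beta/2\pi$ on $\Sigma$, and vanishes on $S$, where the circles collapse smoothly. The surface $S$ may be empty. We regard the mean curvature $\hH$ of $\p M=\Sigma\times S^1$ as a function on $\Sigma$.
\end{definition}

\begin{thm}\label{thm-fill}
Let $\Omega$ be as in Theorem \ref{thm-main}, except that $\So$ may be any closed connected surface with $H>0$. Suppose $\Sh\ne\emptyset$. For all $\beta>0$ and $\ve>0$, there is a warped fill-in of $\So$ with period $\beta$ such that $\hH>0$ and
\[
\int_{\So}\hH\,d\sigma\ge\int_{\So}H\,d\sigma+\frac{2\pi}{\beta}|\Sh|-\ve .
\]
\end{thm}

\begin{thm}\label{thm-kk}
Let $\Sigma\subset\R^3$ be a closed surface with positive Gauss curvature, and let $\beta>\ell(\Sigma)$. Every warped fill-in of $\Sigma$ with period $\beta$ and $\hH>0$ satisfies
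\[
\int_\Sigma\hH\,d\sigma\le\int_\Sigma H_0\,d\sigma .
\]
\end{thm}

\begin{remark}
Theorem \ref{thm-kk} is a Shi-Tam inequality for the Kaluza-Klein space $\R^3\times S^1$, where the positive mass theorem fails \cite{BrH}. By Theorems \ref{thm-sharp} and \ref{thm-fill}, its hypothesis cannot be weakened to $\beta>c\,\ell(\Sigma)$ for any $c<1$. Non-sharp bounds on the total mean curvature of general fill-ins are given in \cite{FHH}.
\end{remark}

We now describe the proofs, which do not use the Penrose inequality. Theorem \ref{thm-fill} is modeled on the Euclidean section of a static black hole, introduced by Gibbons and Hawking \cite{GH} and studied in a cavity by York \cite{York}. There $V$ is harmonic, and the circles close up smoothly because $|\nabla V|=1$ on the horizon. On a general $\Omega$ this boundary value problem is overdetermined. We therefore attach an infinite neck to $\Sh$ and let the zero set of $V$ be a \emph{free boundary}. This gives a surface $S$ such that
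\begin{itemize}
\item[a)] $V$ is harmonic outside $S$, so the scalar curvature does not change;
\item[b)] $|\nabla V|=1$ on $S$, so the circles can be closed over $S$; and
\item[c)] the flux of $V$ equals $|S|$, which is at least $|\Sh|$.
\end{itemize}
The surface $S$ need not be minimal.

For Theorem \ref{thm-kk}, we slice $M$ by area-minimizing hypersurfaces whose boundaries lie over the horizontal sections of $\Sigma$. Each slice is bounded by a torus, and it fills in either the section or the $\tau$-circle. The condition $\beta>\ell$ makes the same estimate valid in both cases. That the length of the circle being filled controls the mean curvature is the idea behind the systolic inequalities of Brendle and Hung \cite{BH}, which bound the minimum of the mean curvature. To bound its integral, we follow the contact angle of the slices. The resulting boundary term is of the type found by Wang and Yau \cite{WY} and, through Stern's level set method \cite{Stern}, by Alaee, Khuri and Yau \cite{AKY2}. It differs from the Brown-York integrand by a quadratic error. We remove the error by attaching a collar that stretches $\Sigma$ vertically.

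Section \ref{sec-collar} contains the collar extensions. Theorem \ref{thm-fill} is proved in Section \ref{sec-fill}, and the slicing is carried out in Section \ref{sec-slice}. In Section \ref{sec-app} we apply these results to prove Theorems \ref{thm-kk}, \ref{thm-main} and \ref{thm-sharp}.

\section{Collar extensions}\label{sec-collar}

Throughout, a \emph{convex surface} is a smooth closed surface in $\R^3$ with Gauss curvature $K>0$. Its outward unit normal is $\omega=(\omega_1,\omega_2,\omega_3)$, and its second fundamental form is $A_0$. Mean curvatures of boundaries are taken with respect to the outward normal.

We use the following form of a theorem of Brendle, Marques and Neves.

\begin{lemma}[{\cite[Theorem 5]{BMN}}]\label{lem-glue}
Suppose two manifolds with positive scalar curvature are glued along isometric compact boundary components, and the sum of the two mean curvatures is positive. For every $\ve>0$ there is a smooth metric with positive scalar curvature that is $(1+\ve)$-bi-Lipschitz to the glued metric and agrees with it outside the $\ve$-neighborhood of the corner. If a group acts by isometries on the glued manifold, preserving each piece, then the new metric can be taken invariant.
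\end{lemma}

The cited theorem is applied to the metric of one piece and to a smooth extension, in normal coordinates, of the metric of the other. The metric constructed there is an interpolation between the two whose coefficient depends only on the distance to the corner. This gives the bi-Lipschitz bound and the invariance. We will apply the lemma to warped products, with $O(2)$ acting on $\tau$. An $O(2)$-invariant metric is again a warped product.

The next lemma is the construction of Bartnik \cite{Bartnik} and Shi-Tam \cite{ST}, with a variable speed as in \cite{LM}.

\begin{lemma}\label{lem-collar}
Let $\{\Sigma_\lambda\}_{\lambda\in[\lambda_0,\lambda_1]}$ be a smooth family of convex surfaces whose support functions $p_\lambda$ satisfy $w:=\p_\lambda p_\lambda>0$. Let $h$ be a smooth positive function on $\Sigma_{\lambda_0}$. Then the region swept out carries a scalar-flat metric in which each $\Sigma_\lambda$ has its Euclidean induced metric and has mean curvature $h_\lambda>0$, with $h_{\lambda_0}=h$. The functions $h_\lambda$ depend continuously on $h$, and
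\be\label{eq-mono}
\frac{d}{d\lambda}\int_{\Sigma_\lambda}(H_0-h_\lambda)\,d\sigma
=-\int_{\Sigma_\lambda}\frac{wK}{H_0}\,\frac{(H_0-h_\lambda)^2}{h_\lambda}\,d\sigma .
\ee
\end{lemma}

\begin{proof}
Following the normal trajectories, write the Euclidean metric as $w^2d\lambda^2+g_\lambda$. In the metric $(uw)^2d\lambda^2+g_\lambda$, the surface $\Sigma_\lambda$ has mean curvature $h_\lambda=H_0/u$. By the Gauss equation and the variation formula for the mean curvature, this metric is scalar-flat if and only if
\be\label{eq-qs}
\p_\lambda h_\lambda=-\Delta(uw)+Kuw-\frac{w}{2u}\left(H_0^2+|A_0|^2\right).
\ee
For $\phi=uw$, this is a parabolic equation
\[
wH_0\,\p_\lambda\phi=\phi^2\Delta\phi-K\phi^3+B\phi ,
\]
where $B$ is a smooth function that does not involve $\phi$. Since $K>0$, the maximum principle bounds $\phi$ above and away from zero. So the solution exists on $[\lambda_0,\lambda_1]$ and depends continuously on its initial value.

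Now $\p_\lambda d\sigma=wH_0\,d\sigma$ and $H_0^2-|A_0|^2=2K$. Hence \eqref{eq-qs} gives
\[
\frac{d}{d\lambda}\int_{\Sigma_\lambda}h_\lambda\,d\sigma=\int_{\Sigma_\lambda}wK\left(u+u^{-1}\right)d\sigma .
\]
Subtracting this from the same identity for $u\equiv1$ proves \eqref{eq-mono}.
\end{proof}

The lemma applies to any two strictly nested convex surfaces, by interpolating their support functions linearly.

\begin{definition}
A smooth positive function $h$ on a convex surface $\Sigma$ is \emph{admissible} if, for every $\ve>0$, there is a warped fill-in of $\Sigma$ with period $2\pi$ and $\hH\ge(1-\ve)h$.
\end{definition}

\begin{lemma}\label{lem-adm}
In Lemma \ref{lem-collar}, if $h$ is admissible, then so is every $h_\lambda$.
\end{lemma}

\begin{proof}
Take a warped fill-in with $\hH\ge(1-\ve)h$, and take the collar with initial mean curvature $(1-2\ve)h$. Multiply the metric of the collar by $\varphi^4$, where $\Delta\varphi=-\ve'$ and $\varphi=1$ at both ends. The scalar curvature becomes positive, and the mean curvatures of the ends change by $O(\ve')$. For small $\ve'$, Lemma \ref{lem-glue} attaches the product of this collar with the unit circle to the fill-in. The mean curvature of the new boundary tends uniformly to $h_\lambda$ as $\ve'\to0$ and then $\ve\to0$.
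\end{proof}

\section{Closing a circle over the horizon}\label{sec-fill}

In this section we prove Theorem \ref{thm-fill}. By scaling, we may assume $\beta=2\pi$. We begin by replacing the horizon with an infinite neck.

\begin{lemma}\label{lem-neck}
For every $\ve>0$ there is a complete, noncompact, orientable $3$-manifold $(X_\infty,\gamma)$ with positive scalar curvature and boundary $(\So,g)$ such that
\begin{enumerate}
\item[(i)] the mean curvature of $\So$ is at least $(1-\ve)H$;
\item[(ii)] outside a compact set, $X_\infty$ is a finite union of half-cylinders with translation invariant metrics; and
\item[(iii)] every compact smooth domain with boundary $\So\sqcup S$ satisfies $|S|\ge(1-\ve)|\Sh|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Solve $\Delta\varphi=-\ve'$ on $\Omega$, with $\varphi=1$ on $\So$ and $\p_\nu\varphi=0$ on $\Sh$. Multiply the metric by $\varphi^4$. The scalar curvature becomes positive, $\Sh$ remains minimal, and (i) holds if $\ve'$ is small. Areas do not decrease, because $\varphi\ge1$.

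In the new metric, minimize area among surfaces separating $\Sh$ from $\So$. Both parts of the boundary are barriers. So there is a smooth stable minimizer $\Sh'$, disjoint from $\So$, whose area is at least the original area $|\Sh|$. Let $\Omega'$ be the region between $\So$ and $\Sh'$.

By stability and the positivity of the scalar curvature, $-\Delta+K$ has a positive first eigenvalue $\lambda_1$ on each component of $\Sh'$. Let $\psi>0$ be a first eigenfunction and let $g'$ be the induced metric. As in \cite{MS}, the metric $\psi^2ds^2+g'$ on $(-\infty,0]\times\Sh'$ has scalar curvature $2\lambda_1>0$ and totally geodesic boundary. Attach it to $\Omega'$.

Let $G$ be a compact domain with boundary $\So\sqcup S$ in the resulting manifold. The projection of the necks to $\Sh'$ does not increase area, and it maps the part of $S$ in the necks onto a set containing $G\cap\Sh'$. Hence $|S|$ is at least the area of the inner boundary of $G\cap\Omega'$, which is at least $|\Sh'|$.

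Finally, replace $g'$ in the necks by $(1+\ve'\chi(s))g'$, where $\chi$ has compact support, $\chi(0)=0$ and $\chi'(0)=1$. This makes the mean curvature of the necks at $s=0$ positive. For small $\ve'$, Lemma \ref{lem-glue} smooths the corner, and areas change by a factor arbitrarily close to $1$.
\end{proof}

Next we recall the one-phase free boundary problem. Given $q>0$, consider
\be\label{eq-ac}
\int|\nabla V|^2+q^2\,\Vol\{V>0\}
\ee
on a smooth Riemannian $3$-manifold. The following facts hold for a nonnegative minimizer.
\begin{itemize}
\item $V$ is locally Lipschitz, and it is harmonic in $\{V>0\}$.
\item The set $\{V>0\}$ has a lower density bound at points of the free boundary, which depends only on $q$ and the local geometry.
\item The free boundary is a smooth surface with $\{V>0\}$ on one side. The function $V$ is smooth up to it from that side, and $|\nabla V|=q$ there.
\end{itemize}
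The first two facts are due to Alt and Caffarelli \cite{AC}. The third holds because blow-ups are Euclidean minimizing cones \cite{Weiss}, such cones are flat in dimension three \cite{CJK}, and flat free boundaries are smooth, also for variable coefficients \cite{DS,KN}.

\begin{proof}[Proof of Theorem \ref{thm-fill}]
Fix $\ve\in(0,1)$, take $X_\infty$ from Lemma \ref{lem-neck}, and set $q=1-\ve$. By the direct method, \eqref{eq-ac} has a minimizer $V$ among functions on $X_\infty$ with $V=1$ on $\So$. By truncation, $0\le V\le1$. The function $V$ is continuous up to $\So$, and hence positive and harmonic near $\So$.

The set $\{V>0\}$ has finite volume. By (ii), the density bound is uniform on the ends, so this set is bounded. Its closure is therefore a compact smooth domain with boundary $\So\sqcup S$. The maximum principle gives $\p_\nu V\ge0$ on $\So$. The divergence theorem and (iii) give
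\be\label{eq-flux}
\int_{\So}\p_\nu V\,d\sigma=q\,|S|\ge(1-\ve)^2|\Sh| .
\ee

Let $R_\gamma$ be the scalar curvature of $\gamma$. On $\{V>0\}\times S^1$, the metric $\gamma+V^2d\tau^2$ has scalar curvature
\[
R_\gamma-2V^{-1}\Delta V=R_\gamma>0 .
\]
The mean curvature of $\So\times S^1$ satisfies
\be\label{eq-hatH}
\hH\ge(1-\ve)H+\p_\nu V>0 .
\ee

It remains to close the circles. For small $\delta>0$, the level set $S_\delta=\{V=\delta\}$ is smoothly close to $S$. The inner boundary of $\{V\ge\delta\}\times S^1$ is the Riemannian product of $S_\delta$ with a circle of length $2\pi\delta$. Its mean curvature is $-q/\delta+O(1)$.

Fix $q'\in(q,1)$. Let $D_\delta$ be the spherical cap whose boundary has length $2\pi\delta$ and geodesic curvature $q'/\delta$. Its Gauss curvature is $(1-q'^2)/\delta^2$. For small $\delta$, the product $S_\delta\times D_\delta$ therefore has positive scalar curvature, and its boundary has mean curvature $q'/\delta$. Since $q'>q$, Lemma \ref{lem-glue} attaches it to $\{V\ge\delta\}\times S^1$, equivariantly under $O(2)$.

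The result is a warped fill-in of $\So$ with period $2\pi$. As $\ve$ is arbitrary, the theorem follows from \eqref{eq-flux} and \eqref{eq-hatH}.
\end{proof}

\section{Slicing by minimal hypersurfaces}\label{sec-slice}

Let $\Sigma$ be a convex surface, and let $f$ be the restriction of the coordinate $x_3$ to $\Sigma$. Then
\[
|\nabla f|^2=1-\omega_3^2,\qquad\Delta f=-H_0\,\omega_3 .
\]
The function $f$ has two critical points, with values $t_-<t_+$. For $t\in(t_-,t_+)$, the level set $\Gamma_t=\{f=t\}$ is a convex plane curve. We denote its length by $L(t)$.

At each noncritical point of $\Sigma$, and for $s>0$, define
\be\label{eq-Phi}
\Phi(s)=\min_{\alpha\in\R}\big(s\,|\nabla f|\cosh\alpha-\alpha\,\Delta f\big).
\ee
The minimum is attained where $\sinh\alpha=\Delta f/(s|\nabla f|)$. Hence
\be\label{eq-dPhi}
\Phi'(s)=\Big[1+\omega_3^2\Big(\frac{H_0^2}{s^2}-1\Big)\Big]^{\frac12}>0 .
\ee
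At the critical points $\Phi$ has only logarithmic singularities. The goal of this section is the following estimate.

\begin{prop}\label{prop-slice}
If $h$ is admissible on $\Sigma$, then
\[
\int_\Sigma\big[\Phi(h)-\Phi(H_0)\big]\,d\sigma\le\int_{t_-}^{t_+}\big(L(t)-2\pi\big)_+\,dt .
\]
\end{prop}

The estimate on a single slice comes from a lemma about surfaces.

\begin{lemma}\label{lem-2d}
Let $P$ be a compact connected surface with Gauss curvature $K_P$ and with $\p P=\Gamma\sqcup\Gamma_0$, where $\Gamma$ is a circle and $\Gamma_0$ may be empty. Let $V$ be a smooth function on $P$ that is positive off $\Gamma_0$, with $V=1$ on $\Gamma$, and with $V=0$ and $|\nabla V|=1$ on $\Gamma_0$. Then there is a smooth function $\zeta$, equal to $1$ on $\Gamma$, such that
\[
I:=\int_P\Big[V|\nabla\zeta|^2+(VK_P-\Delta V)\zeta^2\Big]+\int_\Gamma(k+\p_\mu V)\le\max\{2\pi,|\Gamma|\}.
\]
Here $\mu$ is the outward conormal and $k$ is the geodesic curvature of $\Gamma$.
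\end{lemma}

\begin{proof}
Let $\xi$ be the harmonic function with $\xi=1$ on $\Gamma$ and $\xi=0$ on $\Gamma_0$. By the Hopf lemma we can write $V=\xi e^v$, with $v$ smooth on $P$ and $v=0$ on $\Gamma$. Take $\zeta=e^{-v/2}$. Then
\[
V|\nabla\zeta|^2=\tfrac14\xi|\nabla v|^2,\qquad
\zeta^2\Delta V=\xi\Delta v+\xi|\nabla v|^2+2\langle\nabla\xi,\nabla v\rangle .
\]
On $\Gamma$ we have $\p_\mu V=\p_\mu v+|\nabla\xi|$. Integrating $\xi\Delta v$ by parts, we obtain
\be\label{eq-I}
I=-\frac34\int_P\xi|\nabla v|^2+\int_P\xi K_P-\int_P\langle\nabla\xi,\nabla v\rangle+\int_\Gamma\big(k+|\nabla\xi|\big).
\ee

\noindent{\bf Case 1: $\Gamma_0=\emptyset$.} Then $\xi\equiv1$, and the Gauss-Bonnet theorem gives $I\le2\pi\chi(P)\le2\pi$.

\smallskip
\noindent{\bf Case 2: $\Gamma_0\neq\emptyset$.} Then $\nabla\xi$ has finitely many zeros, all interior. Away from them $\Delta\log|\nabla\xi|=K_P$, and each zero contributes a positive point mass to $\Delta\log|\nabla\xi|$. On $\Gamma$ we have $\p_\mu\log|\nabla\xi|=-k$. Green's identity therefore gives
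\be\label{eq-green}
\int_P\xi K_P\le-\int_\Gamma k-\int_\Gamma|\nabla\xi|\log|\nabla\xi|+\int_{\Gamma_0}|\nabla\xi|\log|\nabla\xi| .
\ee
On $\Gamma_0$, the condition $|\nabla V|=1$ says that $v=-\log|\nabla\xi|$. So
\be\label{eq-angle}
\int_P\langle\nabla\xi,\nabla v\rangle=-\int_{\Gamma_0}v\,|\nabla\xi|=\int_{\Gamma_0}|\nabla\xi|\log|\nabla\xi| .
\ee
When \eqref{eq-green} and \eqref{eq-angle} are inserted in \eqref{eq-I}, the integrals over $\Gamma_0$ cancel. Since $s(1-\log s)\le1$ for $s>0$,
\[
I\le\int_\Gamma|\nabla\xi|\big(1-\log|\nabla\xi|\big)\le|\Gamma| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-slice}]
Since $\Phi$ is increasing and continuous, it suffices to treat $h=\hH>0$, where $\hH$ is the mean curvature of a warped fill-in $M$ with period $2\pi$. We regard $f$ as a function on $\p M=\Sigma\times S^1$.

\smallskip
\noindent{\bf Step 1: the slices.} For $t\in(t_-,t_+)$, minimize
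\be\label{eq-plateau}
|\p E\cap\operatorname{int}M|+\big|(\p E\cap\p M)\,\triangle\,\{f<t\}\big|
\ee
among sets $E\subset M$ of finite perimeter. Minimizers exist. If $E$ and $E'$ are minimizers for $t\le t'$, then by submodularity $E\cap E'$ and $E\cup E'$ are minimizers for $t$ and $t'$ respectively. So there is a largest minimizer $E_t$. It is $S^1$-invariant and increases with $t$.

Let $d$ be the distance to $\p M$, and extend $f$ to be constant along normal geodesics near $\p M$. Since $\hH>0$, there is $c>0$, independent of $t$, such that the graphs
\[
\{d=c'(t-f),\ f<t\},\qquad 0\le c'\le c,
\]
have positive mean curvature with respect to the normal pointing toward $\p M$. They foliate the wedge $\{0\le d<c(t-f)\}$. Apply the divergence theorem to their unit normal field on the part of the wedge outside $E$. This shows that adding the wedge to $E$ decreases \eqref{eq-plateau}, unless $E$ already contains it. So every minimizer contains this wedge. In the same way, every minimizer is disjoint from $\{0\le d<c(f-t)\}$.

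By interior regularity in dimension four and by boundary regularity \cite{Allard,HS}, the closure $Y_t$ of $\p E_t\cap\operatorname{int}M$ is a smooth embedded minimal hypersurface with boundary $\Gamma_t\times S^1$. The same theorems show that convergent sequences of minimizers converge smoothly up to the boundary.

Let $\nu$ be the outward normal of $M$, and let $e=\nabla f/|\nabla f|$. Let $N$ be the normal of $Y_t$ pointing out of $E_t$, and let $\mu$ be the outward conormal of $Y_t$. Along $\p Y_t$,
\[
\mu=\cos\theta\,e+\sin\theta\,\nu,\qquad N=\sin\theta\,e-\cos\theta\,\nu ,
\]
where $\theta\in(0,\pi)$ is the interior angle of $E_t$. Define $\alpha$ by $\tanh\alpha=\cos\theta$, so that $\cosh\alpha=1/\sin\theta$. Set
\[
Q(t)=\int_{\Gamma_t}\alpha\,|\nabla f|\,ds .
\]
The two wedges show that $|\alpha|\le C+\log(1/|\nabla f|)$. Hence
\be\label{eq-ends}
Q(t)\to0\quad\text{as }t\to t_\pm .
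\ee
As $t'\uparrow t$, the sets $E_{t'}$ converge to a minimizer contained in $E_t$, whose angle is at most $\theta$. Hence
\be\label{eq-jump}
\lim_{t'\uparrow t}Q(t')\ge Q(t).
\ee
As $t'\downarrow t$, they converge to a minimizer containing $E_t$, which must be $E_t$ itself.

\smallskip
\noindent{\bf Step 2: the variation of the angle.} Fix $t$, and let $Y$ be the component of $Y_t$ that contains the boundary. We claim that the upper right Dini derivative of $Q$ satisfies
\be\label{eq-dini}
D^+Q(t)\le\max\{2\pi,L(t)\}-\int_{\Gamma_t}\frac{\Phi(\hH)}{|\nabla f|}\,ds .
\ee

The hypersurface $Y$ is $S^1$-invariant. At a fixed point of the action, its tangent space must contain the plane of rotation. So $P=Y/S^1$ is a surface with boundary $\Gamma_t\sqcup\Gamma_0$, where $\Gamma_0$ comes from the fixed points, and $V$ satisfies the hypotheses of Lemma \ref{lem-2d} on $P$. The scalar curvature of $Y$ is $2K_P-2V^{-1}\Delta_PV$. The mean curvature of $\p Y$ in $Y$ is $k+\p_\mu V$.

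Let $A=\nabla N$ and $\II=\nabla\nu$ be the second fundamental forms of $Y$ and $\p M$. Suppose $Y$ moves with normal speed $\varphi$, while its boundary moves in $\p M$ with velocity $(\varphi/\sin\theta)\,e$. Differentiating $\cos\theta=-\langle N,\nu\rangle$ gives
\[
(\cos\theta)^{\boldsymbol\cdot}=\sin\theta\,\p_\mu\varphi-\big(\II(e,e)+\cos\theta\,A(\mu,\mu)\big)\varphi .
\]
Next take the divergence of $\nu=\sin\theta\,\mu-\cos\theta\,N$ along $\p Y$. Since $Y$ is minimal,
\[
\hH-\II(e,e)=\sin\theta\,(k+\p_\mu V)+\cos\theta\,A(\mu,\mu).
\]
Combining the two identities, we find
\be\label{eq-cos}
(\cos\theta)^{\boldsymbol\cdot}=\sin\theta\,\big(\p_\mu\varphi+(k+\p_\mu V)\varphi\big)-\hH\varphi .
\ee

Choose an invariant vector field near $Y$ that has normal component $1$ on $Y$ and is a multiple of $\nabla f$ on $\p M$. For small $\sigma>0$, the part of $Y_{t+\sigma}$ near $Y$ is the graph, along this vector field, of a function $y_\sigma\ge0$. As $\sigma\to0$, the functions $y_\sigma$ tend to zero smoothly, and $y_\sigma/\sigma\to\sin\theta/|\nabla f|$ smoothly on $\p Y$. Each $y_\sigma$ solves a linear elliptic equation whose coefficients converge to those of the Jacobi operator of $Y$. Given a sequence $\sigma\to0$, we pass to a subsequence on which one of the following cases occurs.

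Suppose first that $\sup y_\sigma/\sigma\to\infty$. By the Schauder estimates, $y_\sigma/\sup y_\sigma$ subconverges to a nonzero Jacobi field $\varphi\ge0$ that vanishes on $\p Y$. The Hopf lemma gives $\p_\mu\varphi<0$. By \eqref{eq-cos}, the difference quotients of $\alpha$ tend uniformly to $-\infty$, and so do those of $Q$.

Suppose instead that $\sup y_\sigma/\sigma$ is bounded. Then $y_\sigma/\sigma$ subconverges to an invariant Jacobi field $\varphi$ with $\varphi=\sin\theta/|\nabla f|$ on $\p Y$, and $\varphi>0$ by the maximum principle. By \eqref{eq-cos}, the difference quotients of $\alpha$ along the gradient lines of $f$ converge to a function $\dot\alpha$ with
\be\label{eq-alpha}
|\nabla f|\,\dot\alpha=\frac{\p_\mu\varphi}{\varphi}+k+\p_\mu V-\hH\cosh\alpha .
\ee
Let $\zeta$ be given by Lemma \ref{lem-2d}, regarded as a Lipschitz function on $Y$. Multiply the Jacobi equation by $\zeta^2/\varphi$ and integrate. Using the Gauss equation and the positivity of the scalar curvature of $M$, we get
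\[
\begin{split}
2\pi\int_{\Gamma_t}\frac{\p_\mu\varphi}{\varphi}
&\le\int_Y\Big[|\nabla\zeta|^2-\big(\Ric(N,N)+|A|^2\big)\zeta^2\Big]\\
&\le2\pi\int_P\Big[V|\nabla\zeta|^2+(VK_P-\Delta_PV)\zeta^2\Big].
\end{split}
\]
By Lemma \ref{lem-2d} and \eqref{eq-alpha},
\[
\int_{\Gamma_t}|\nabla f|\,\dot\alpha\,ds\le\max\{2\pi,L(t)\}-\int_{\Gamma_t}\hH\cosh\alpha\,ds .
\]
Along the gradient lines, the $t$-derivative of $|\nabla f|\,ds$ is $(\Delta f/|\nabla f|)\,ds$. So the difference quotients of $Q$ converge to a limit that is at most
\[
\max\{2\pi,L(t)\}-\int_{\Gamma_t}\frac{\hH|\nabla f|\cosh\alpha-\alpha\Delta f}{|\nabla f|}\,ds .
\]
In view of \eqref{eq-Phi}, this proves \eqref{eq-dini}.

\smallskip
\noindent{\bf Step 3: integration.} The right side of \eqref{eq-dini} is continuous in $t$, and $Q$ has no upward jumps by \eqref{eq-jump}. So \eqref{eq-dini} can be integrated. By \eqref{eq-ends} and the coarea formula,
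\be\label{eq-int}
\int_\Sigma\Phi(\hH)\,d\sigma\le\int_{t_-}^{t_+}\max\{2\pi,L(t)\}\,dt .
\ee

Finally, apply \eqref{eq-alpha} to the horizontal disks in the Euclidean body bounded by $\Sigma$, with $V\equiv1$ and $\varphi\equiv1$. In this case $\int_{\Gamma_t}k\,ds=2\pi$ and $\cos\theta=-\omega_3$, so $\alpha$ attains the minimum in \eqref{eq-Phi} for $s=H_0$. The same integration now yields the identity
\[
\int_\Sigma\Phi(H_0)\,d\sigma=2\pi(t_+-t_-).
\]
Subtracting it from \eqref{eq-int} completes the proof.
\end{proof}

\section{Application}\label{sec-app}

We first draw two consequences from Proposition \ref{prop-slice}. For a function $h$ on a convex surface $\Sigma$, write
\[
\mathcal E(\Sigma,h)=\int_\Sigma(H_0-h)\,d\sigma .
\]

\begin{lemma}\label{lem-two}
Let $h$ be admissible on a convex surface $\Sigma$.
\begin{enumerate}
\item[(i)] If the projection of $\Sigma$ to the $x_1x_2$-plane has perimeter at most $2\pi$, then
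\[
\mathcal E(\Sigma,h)\ge-\int_\Sigma\omega_3^2\,\frac{(H_0-h)^2}{h}\,d\sigma .
\]
\item[(ii)] If $\Sigma$ lies in an open ball of radius $\rho\ge1$, then $\mathcal E(\Sigma,h)\ge-C\rho^2$, where $C$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The perimeter of convex sets is monotone under inclusion, so $L(t)\le2\pi$ for all $t$. By \eqref{eq-dPhi}, we have $|\Phi'(s)-1|\le\omega_3^2\,|H_0^2s^{-2}-1|$. Integrating from $H_0$ to $h$ gives
\[
\Phi(h)-\Phi(H_0)\ge h-H_0-\omega_3^2\,\frac{(H_0-h)^2}{h}.
\]
Now apply Proposition \ref{prop-slice}.

(ii) Use Lemma \ref{lem-collar} to go from $\Sigma$ to the sphere of radius $\rho$, and then along concentric spheres to the sphere $\Sigma'$ of radius $2\rho$. Let $h'$ be the resulting function on $\Sigma'$. It is admissible by Lemma \ref{lem-adm}, and $\mathcal E(\Sigma,h)\ge\mathcal E(\Sigma',h')$ by \eqref{eq-mono}.

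On concentric spheres of radius $r$, equation \eqref{eq-qs} reads
\[
\p_ru=\frac r2\,u^2\Delta u+\frac{u-u^3}{2r}.
\]
The maximum principle gives $1-u^{-2}\le\rho/r$, so $h'\ge H_0/\sqrt2$. By \eqref{eq-dPhi}, we have $\Phi'\le\sqrt2$ on $[H_0/\sqrt2,H_0]$ and $\Phi'\ge|\nabla f|$ everywhere. Hence
\[
\Phi(h')-\Phi(H_0)\ge|\nabla f|\,(h'-H_0)_+-H_0 .
\]
Proposition \ref{prop-slice} then gives
\[
\int_{\Sigma'}|\nabla f|\,(h'-H_0)_+\,d\sigma\le16\pi\rho^2+16\pi\rho .
\]
This holds with $f$ equal to any of the three coordinate functions. Since $\sum_i|\nabla x_i|\ge2$ on $\Sigma'$, assertion (ii) follows.
\end{proof}

To remove the error term in (i), we stretch $\Sigma$ vertically in such a way that the right side of \eqref{eq-mono} dominates it.

\begin{proof}[Proof of Theorem \ref{thm-kk}]
Scale so that $\beta=2\pi$. Then $\hH$ is admissible and $\ell(\Sigma)<2\pi$. Choose coordinates in which $\ell(\Sigma)$ is the perimeter of the projection to the $x_1x_2$-plane. Fix $\delta\in(0,1)$ with $\ell(\Sigma)+4\pi\delta\le2\pi$.

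Let $p$ be the support function of $\Sigma$. For $\lambda\ge1$, set
\[
a=\delta e^{-\lambda},\qquad b=\big(a^2+\lambda^2\omega_3^2\big)^{\frac12},\qquad p_\lambda=p+2(\delta-a)+b .
\]
Here $b$ is the support function of the ellipsoid with semi-axes $a$, $a$ and $c=(a^2+\lambda^2)^{1/2}$. So $p_\lambda$ is the support function of a convex surface $\Sigma_\lambda$ that strictly encloses $\Sigma$. On $\{\omega_3=0\}$ we have $p_\lambda\le p+2\delta$. Hence the projection of $\Sigma_\lambda$ has perimeter at most $2\pi$.

Since $a\le b\le2\lambda$, the speed of this family satisfies
\be\label{eq-speed}
w=\p_\lambda p_\lambda=2a+\frac{\lambda\omega_3^2-a^2}{b}\ge a+\frac12\,\omega_3^2 .
\ee
The quantity $H_0/K$ is the sum of the principal radii of curvature. As a function of $\omega$, it is linear in the support function. The principal radii of the ellipsoid are $a^2/b$ and $a^2c^2/b^3$, and we have $c^2\omega_3^2\le b^2$. Therefore, on $\Sigma_\lambda$,
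\be\label{eq-radii}
\omega_3^2\,\frac{H_0}{K}\le C_1\omega_3^2+2a\le C_2\,w ,
\ee
where $C_1$ and $C_2$ depend only on $\Sigma$. The last inequality uses \eqref{eq-speed}.

Apply Lemma \ref{lem-collar}, starting with $\hH$, first from $\Sigma$ to $\Sigma_1$ and then along $\{\Sigma_\lambda\}$. This gives admissible functions $h_\lambda$. Put $\mathcal E(\lambda)=\mathcal E(\Sigma_\lambda,h_\lambda)$. By Lemma \ref{lem-two}(i), \eqref{eq-radii} and \eqref{eq-mono},
\[
\mathcal E(\lambda)\ge-C_2\int_{\Sigma_\lambda}\frac{wK}{H_0}\,\frac{(H_0-h_\lambda)^2}{h_\lambda}\,d\sigma=C_2\,\mathcal E'(\lambda).
\]
Thus $\mathcal E(\lambda)\le e^{(\lambda-1)/C_2}\,\mathcal E(1)$ for all $\lambda\ge1$. On the other hand, $\Sigma_\lambda$ lies in a ball of radius $O(\lambda)$. So Lemma \ref{lem-two}(ii) gives $\mathcal E(\lambda)\ge-C_3\lambda^2$. These two bounds force $\mathcal E(1)\ge0$. By \eqref{eq-mono}, we conclude that $\mathcal E(\Sigma,\hH)\ge\mathcal E(1)\ge0$.
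\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\Sh=\emptyset$, the inequality and its equality case are the theorem of Shi and Tam \cite{ST}. Assume $\Sh\neq\emptyset$. For $\beta>\ell$ and $\ve>0$, Theorems \ref{thm-fill} and \ref{thm-kk} give
\[
\int_{\So}H\,d\sigma+\frac{2\pi}{\beta}|\Sh|-\ve\le\int_{\So}H_0\,d\sigma .
\]
Letting $\ve\to0$ and $\beta\to\ell$ proves \eqref{eq-main}.

It remains to show that the inequality is strict. Choose coordinates in which $\ell$ is attained by the projection to the $x_1x_2$-plane. Since $\mby>0$, we have $H\ne H_0$ at some point with $\omega_3\ne0$. Let $\chi\ge0$ be a smooth function of $\omega$ that is positive at this point and vanishes on $\{\omega_3=0\}$. For small $\lambda\ge0$, let $\Sigma_\lambda$ be the convex surface with support function $p+\lambda(\chi+\delta)$, where $p$ is the support function of the image of $\So$ and $\delta>0$.

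Apply Lemma \ref{lem-collar} to this family with $h=H$. We have $\ell(\Sigma_\lambda)\le\ell+2\pi\delta\lambda$. By \eqref{eq-mono}, the derivative of $\mathcal E(\Sigma_\lambda,h_\lambda)$ at $\lambda=0$ has a negative upper bound that does not depend on $\delta$. So we can fix $\delta$ and then $\lambda>0$ such that
\be\label{eq-strict}
\ell(\Sigma_\lambda)\,\mathcal E(\Sigma_\lambda,h_\lambda)<\ell\,\mathcal E(\So,H).
\ee

Attach the collar to $\Omega$. It is foliated by mean convex surfaces, so $\Sh$ still has least area among separating surfaces. Perturb the two pieces as in the proofs of Lemmas \ref{lem-neck} and \ref{lem-adm}, smooth the corner by Lemma \ref{lem-glue}, and cut along a least area separating surface. We obtain manifolds satisfying the hypotheses of the theorem, with outer boundary $\Sigma_\lambda$. As the perturbations tend to zero, their outer mean curvatures tend to $h_\lambda$ and their horizon areas tend to $|\Sh|$. Applying \eqref{eq-main} to them and using \eqref{eq-strict}, we find
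\[
2\pi|\Sh|\le\ell(\Sigma_\lambda)\,\mathcal E(\Sigma_\lambda,h_\lambda)<8\pi\ell\,\mby .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Let $(\Sigma,g)$ be any convex surface. For small $\eta>0$, the metric
\be\label{eq-example}
ds^2+\frac{1+\eta s^2}{1+\eta}\,g
\ee
on $\Omega=[0,1]\times\Sigma$ has positive scalar curvature. The slice $\Sh=\{s=0\}$ is minimal, and every other slice has positive constant mean curvature. Hence (c) holds, and by the maximum principle there are no other closed minimal surfaces. As $\eta\to0$,
\be\label{eq-limit}
|\Sh|\to|\Sigma|,\qquad8\pi\,\mby\to\int_\Sigma H_0\,d\sigma .
\ee

Now let $\Sigma$ be the outer parallel surface, at distance $1$, of the ellipsoid with semi-axes $a$, $a$, $c$. Let $T$ be the total mean curvature of the ellipsoid. Then $T\ge4\pi c$, by the monotonicity of the mean width. By Steiner's formulas,
\[
|\Sigma|\ge T,\qquad\int_\Sigma H_0\,d\sigma=T+8\pi .
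\]
Also $\ell\le2\pi(1+a)$. So, in the limit \eqref{eq-limit},
\[
\frac{|\Sh|}{\ell\,\mby}\ge\frac{4T}{(1+a)(T+8\pi)} .
\]
The right side tends to $4$ as $a\to0$ and $c\to\infty$. In the same limit $\mby\to\infty$ while $\ell$ stays bounded, so \eqref{eq-main} shows that $|\Sh|/\mby^2\to0$.
\end{proof}

\begin{remark}\label{rem-width}
In \eqref{eq-example}, take $\Sigma$ to be the ellipsoid with semi-axes $1$, $1$, $c$, and let $c\to0$. By \eqref{eq-limit}, we can arrange that $|\Sh|\to2\pi$ while $\mby$ stays bounded. The smallest width of $\Sigma$ is $2c$. So no multiple of the smallest width can take the place of $\ell$ in Theorem \ref{thm-main}.
\end{remark}

\end{document}
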